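# An elementary proof of the Xin–Zhang–Zhao theorem for the unsteady Prandtl system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin, Zhang and Zhao proved that the two-dimensional unsteady Prandtl system, with monotone data and favourable pressure, has a unique global weak solution in Crocco variables, which is stable in $L^1$ and smooth in the interior. We give a short, self-contained proof for a general outer flow. It uses neither De Giorgi–Nash–Moser nor Krylov–Safonov theory. The diffusion coefficient is a function of the solution, so it is almost constant where the solution is close to its maximum or to its minimum. One explicit Gaussian barrier therefore reduces the oscillation.

## 1. Introduction

### 1.1 The theorem

The Prandtl system is
$$u_t+uu_x+vu_Y+P_x=\nu u_{YY},\qquad u_x+v_Y=0\qquad(0<x<L,\ Y>0),$$
with $u=0$ and $v=v_0$ at $Y=0$, and $u\to U(t,x)$ as $Y\to\infty$. Bernoulli's law reads $F:=-P_x=U_t+UU_x$. For monotone flows, Crocco's variables are $y=u/U$ and $w=u_Y/U$. Put
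$$\rho=\frac1w,\qquad A=(1-y^2)U_x+(1-y)\frac{U_t}{U},\qquad J=\nu w_y+A\rho .$$
On $Q=(0,T)\times(0,L)\times(0,1)$ the problem becomes
$$\rho_t+y(U\rho)_x+J_y=0,\tag{1}$$
$$w|_{t=0}=w_0,\qquad w|_{x=0}=w_1,\qquad w|_{y=1}=0,\qquad J|_{y=0}=v_0.\tag{2}$$
This is problem (1.7) of [XZZ] in conservation form: the coefficient $B$ there equals $-yU_x-A_y$, and $A|_{y=0}=F/U$.

Write $\theta=(1-y)^2$, and write $a\asymp b$ if $C^{-1}b\le a\le Cb$. We assume:

- **(H1)** $U>0$ is smooth on $[0,T]\times[0,L]$, $F\ge0$, and $v_0\le0$ is bounded.
- **(H2)** $w_0\asymp1-y$ and $w_1\asymp1-y$.
- **(H3)** $\partial_xw_0$, $\partial_tw_1$, $\theta\,\partial_y^2w_0$, $\theta\,\partial_y^2w_1$ and $\nabla v_0$ are finite measures.

Condition (H2) is (2.3) of [XZZ], and the definition below forces it. That paper leaves the smoothness of the data implicit; (H3) lists the quantities used in its BV estimate. We need no compatibility conditions.

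Following [XZZ], a *weak solution* is a function $w\in BV(Q)$ such that

- **(a)** $w\asymp1-y$, $(1-y)^{1/2}w_y\in L^2(Q)$, and $\theta w_{yy}$ is a finite measure;
- **(b)** (2) holds in the sense of traces;
- **(c)** (1) holds in distributions.

In [XZZ], (c) is written as
$$\int_{Q\cap\{t<\tau\}}(\rho\psi_t+yU\rho\psi_x+J\psi_y)+\int_{\{y=0,\,t<\tau\}}v_0\psi=\int_{\{t=\tau\}}\rho\psi ,$$
where $\psi=\theta\varphi$ and $\varphi\in C^1(\overline Q)$ vanishes at $t=0$, $x=0$ and $x=L$. Given (a) and (b), the two forms are equivalent by integration by parts. Indeed, $(\theta\rho)_t$, $(\theta\rho)_x$ and $(\theta J)_y$ are finite measures, and $\theta J$ has zero trace at $y=1$ because $(1-y)J\in L^1$.

**Theorem** (Xin–Zhang–Zhao). *Let $T,L,\nu>0$ and assume (H1)–(H3).*

*(i) A weak solution exists.*

*(ii) It is unique. Two weak solutions with the same $U$ satisfy, for $0<t<T$,*
$$\|(w-\tilde w)(t)\|_{L^1}\le C\Big(\|w_0-\tilde w_0\|_{L^1}+\|w_1-\tilde w_1\|_{L^1((0,t)\times(0,1))}+\|v_0-\tilde v_0\|_{L^1((0,t)\times(0,L))}\Big),$$
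*where $C$ depends only on $T,L,\nu,U$ and the constants in $w,\tilde w\asymp1-y$.*

*(iii) Every weak solution belongs to $C^\infty(Q)$.*

### 1.2 Previous proofs

Oleinik constructed local classical solutions (see [OS]), and Xin and Zhang [XZ] constructed global weak solutions by splitting.

In [XZZ], existence comes from a degenerate regularised problem whose classical solvability is quoted. Uniqueness uses the jump structure of BV functions, Vol'pert's calculus and doubling of variables. Hölder continuity is written out for $U\equiv1$. It uses a logarithmic transform, a weak Poincaré inequality and the Moser iteration of [PP]. Higher regularity is quoted.

Jia, Lei and Yuan [JLY] treat $U\equiv1$, $v_0=0$. They prove higher regularity in detail, using $W^{2,p}$ and hypoelliptic $H^s$ estimates. They also obtain smoothness up to the wall and allow other decay rates at $y=1$. We do not address these two extensions.

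Hölder continuity can also be deduced from the kinetic De Giorgi–Nash–Moser theorem [WZ, GIMV], which has streamlined proofs in [GI, GM, DMNZ]. Its nondivergence counterpart appeared in 2026 [HZ, LMM]. These are theorems about arbitrary measurable, uniformly elliptic coefficients, and they contain the main difficulty of (iii). For *almost constant* coefficients there is the much easier barrier method of Landis [L], developed for Kolmogorov operators by Abedin and Tralli [AT].

### 1.3 What is new

The theorem is that of [XZZ]. The proof is new in the following respects.

1. **Landis's barrier suffices, however large the ellipticity ratio is (§2).** We compare the solution with a barrier for the *nonlinear* equation. Only the barrier's own diffusion coefficient then matters, and the barrier stays within one percent of a constant. No gain of integrability, Moser or De Giorgi iteration, Poincaré inequality or covering lemma is needed. To our knowledge this observation has not been used for the Prandtl system.
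2. **One inequality for functions of $y$ alone** gives both stability (§4) and the BV bound (§5). Jump sets and doubling of variables are not needed.
3. **The approximate problems are ordinary differential equations.** One shooting argument solves them and proves the pointwise bounds. No existence theorem for a PDE is quoted.

We also prove the step from Hölder continuity to smoothness (§3), using pointwise expansions in the manner of Calderón and Zygmund [CZ]. The weight $\theta$, the barriers comparable to $1-y$ and the logarithmic energy estimate follow [XZZ]. The discretisation follows the method of lines [OS] and the theory of monotone schemes [CM]. The shooting argument is Ważewski's.

Beyond calculus and basic ODE theory, we use only Kolmogorov's explicit fundamental solution [K] and textbook facts on BV functions: compactness, traces and the coarea formula [AFP].

**Normalisation.** Rescaling $t$ and $x$ replaces $(U,\nu,v_0)$ by $(TU/L,T\nu,Tv_0)$ and makes $T=L=1$. Replacing $(w,v_0)$ by $(\sqrt\nu\,w,v_0/\sqrt\nu)$ then makes $\nu=1$. We prove (iii), (ii) and (i) in that order.

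## 2. Hölder continuity

Return to the variable $u=yU$ and put $\omega=Uw$. We have $\rho\,dy=du/\omega$, $w_y=\omega_u$ and $(\partial_t+yU\partial_x+A\partial_y)(yU)=F$. So (1) becomes
$$(D+F\partial_u)\frac1\omega+\omega_{uu}=0,\qquad D=\partial_t+u\partial_x.\tag{3}$$
For smooth functions this reads $D\omega+F\omega_u=\omega^2\omega_{uu}$.

A *local solution* is a distributional solution of (3), with some smooth $F=F(t,x)$, such that
$$\omega\in BV,\qquad \omega_u\in L^2,\qquad \Lambda^{-1}\le\omega\le\Lambda .$$
A weak solution gives a local solution near every interior point.

For $z=(t,x,u)$ define
$$z\circ z'=(t+t',\,x+x'+t'u,\,u+u'),\qquad \delta_rz=(r^2t,r^3x,ru),$$
$$[z]=\max(|t|^{1/2},|x|^{1/3},|u|),\qquad Q_r=\{[z]<r\}.$$
If $\omega$ solves (3), then so does $\omega(z_0\circ\delta_rz)$, with $F$ replaced by $rF(z_0\circ\delta_rz)$.

For a constant $\lambda>0$, Kolmogorov's fundamental solution of $\mathcal K=D-\lambda\partial_u^2$ is
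$$\Gamma(s,X,V)=\frac{\sqrt3}{2\pi\lambda s^2}\exp\Big(-\frac{V^2}{4\lambda s}-\frac{3(X-sV/2)^2}{\lambda s^3}\Big),\qquad s>0.$$
It is a Gaussian probability density in $(X,V)$, with widths of order $s^{3/2}$ and $s^{1/2}$. Extended by zero to $s\le0$, it is smooth away from the origin. Set
$$P_sg(t,x,u)=\iint\Gamma(s,\,x-\xi-s\eta,\,u-\eta)\,g(t-s,\xi,\eta)\,d\xi\,d\eta .$$
For compactly supported $g$ we have, in distributions,
$$\mathcal KP_sg=-\partial_sP_sg,\qquad g=\int_0^\infty P_s\mathcal Kg\,ds.\tag{4}$$
Since $\partial_V^2\log\Gamma=-2/(\lambda s)$, the function $\ell=\partial_V\log\Gamma$ satisfies
$$\Gamma_V=\ell\,\Gamma,\qquad \Gamma_{VV}=\Big(\ell^2-\frac2{\lambda s}\Big)\Gamma.\tag{5}$$

We first record a comparison principle, proved by the usual Kato argument.

**Lemma 1.** *Let $\omega$ be a local solution in $Q_R$. Let $b$ be Lipschitz, with $b_{uu}$ bounded and $(2\Lambda)^{-1}\le b\le2\Lambda$. Put $\mathcal L=D+F\partial_u-b^2\partial_u^2$. If $\omega\le b$ outside a compact subset of $Q_R$, and $\mathcal Lb\ge-\sigma$ with $\sigma\ge0$, then*
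$$\int_{Q_R}(\omega-b)_+\le C(R,\Lambda)\int_{\{\omega>b\}}\sigma .$$
*Likewise, if $\omega\ge b$ outside a compact subset and $\mathcal Lb\le\sigma$, then $\int(b-\omega)_+\le C\int_{\{\omega<b\}}\sigma$.*

*Proof.* Put $q=1/b-1/\omega$ and $a=\omega b$, so that $\omega-b=aq$. By (3),
$$Dq+Fq_u-(aq)_{uu}=-b^{-2}\mathcal Lb\le b^{-2}\sigma .$$
Let $H$ be smooth, with $H=0$ on $(-\infty,0]$, $H'=1$ on $[\varepsilon,\infty)$ and $0\le H''\le2/\varepsilon$. Test with the compactly supported function $(R^2-t)H'(q)$. To justify this, first mollify in $(t,x)$, which commutes with $D$ and $\partial_u$, and pass to the limit using $q_u,a_u\in L^2$. The term containing $F$ is a $u$-derivative and drops out. We get
$$\int H(q)+\int(R^2-t)H''(q)\,(aq_u^2+q\,a_uq_u)\le C\int_{\{q>0\}}\sigma .$$
Discard the nonnegative term containing $aq_u^2$. Since $|qH''(q)|\le2\cdot1_{\{0<q<\varepsilon\}}$ and $a_uq_u\in L^1$, letting $\varepsilon\to0$ proves the first claim. For the second, replace $q$ by $-q$. ∎

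The next lemma is the main step. Suprema, infima and oscillations are essential ones.

**Lemma 2.** *There are $R\ge3$ and $\vartheta\in(0,1)$, depending only on $\Lambda$, such that every local solution in $Q_R$ with $|F|\le1/(20\Lambda)$ satisfies*
$$\operatorname{osc}_{Q_1}\omega\le\vartheta\operatorname{osc}_{Q_R}\omega .$$

*Proof.* **The potential.** Let $B=(-3,-2)\times(-1,1)^2$. For $E\subset B$ with $|E|\ge|B|/2$, $\tau\in(0,1)$ and $\lambda\in[0.9\Lambda^{-2},0.9\Lambda^2]$, put
$$\Psi=\int_\tau^4s^{-1/3}P_s1_E\,ds .$$
As $\tau>0$, $\Psi$ is locally Lipschitz and $\Psi_{uu}$ is bounded. There are $c\in(0,1)$ and $R\ge3$, depending only on $\Lambda$, such that
$$0\le\Psi\le\tfrac32,\qquad \Psi\ge2c\ \text{ in }Q_1,\qquad \Psi\le c\ \text{ outside }Q_{R-1}.\tag{6}$$
The first bound holds because $0\le P_s1_E\le1$ and, for fixed $t$, only an $s$-interval of length at most one contributes. The second holds because the time lag between $B$ and $Q_1$ lies in $[1,4]$, where $\Gamma$ is continuous and positive. The third follows from Gaussian decay in $(x,u)$, since $\Psi=0$ for $|t|\ge3$.

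**The barrier.** Let $m$ and $M$ be the infimum and supremum of $\omega$ in $Q_R$. We may assume $m<M$. By the coarea formula, there is a level $k$ in the middle third of $[m,M]$ such that $B\cap\{\omega\le k\}$ and $B\cap\{\omega>k\}$ have finite perimeter.

Suppose first that $E=B\cap\{\omega\le k\}$ has measure at least $|B|/2$. Take
$$\lambda=0.9M^2,\qquad \kappa=\frac{M-m}{200\Lambda^2},\qquad b=M+\kappa(c-\Psi).$$
By (6), $b\ge\omega$ outside $Q_{R-1}$ and $b\le M-c\kappa$ in $Q_1$. Moreover,
$$|b-M|\le2\kappa\le\tfrac1{100}\min(m,\,M-m).$$
This has two consequences. First, $b>k$, so $\{\omega>b\}$ does not meet $E$. Second, the barrier's diffusion coefficient is almost constant:
$$\mu:=b^2-\lambda\in[0.08M^2,\,0.13M^2].$$
By (5) and $|F|\le M/20$, for $0<s\le4$,
$$F\Gamma_V-\mu\Gamma_{VV}=\Big(F\ell-\mu\ell^2+\frac{2\mu}{\lambda s}\Big)\Gamma\le\Big(\frac{F^2}{4\mu}+\frac{2\mu}{\lambda s}\Big)\Gamma\le\Big(\frac1{128}+\frac{0.29}s\Big)\Gamma\le\frac\Gamma{3s}.$$
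Hence
$$(F\partial_u-\mu\partial_u^2)\Psi\le\frac13\int_\tau^4s^{-4/3}P_s1_E\,ds .$$
On the other hand, (4) and integration by parts in $s$ give
$$\mathcal K\Psi=\tau^{-1/3}P_\tau1_E-4^{-1/3}P_41_E-\frac13\int_\tau^4s^{-4/3}P_s1_E\,ds .$$
Since $\mathcal L=\mathcal K+F\partial_u-\mu\partial_u^2$, adding these yields $\mathcal Lb=-\kappa\mathcal L\Psi\ge-\kappa\tau^{-1/3}P_\tau1_E$. By Lemma 1,
$$\int_{Q_1}(\omega-M+c\kappa)_+\le C\tau^{-1/3}\int_{\mathbb R^3\setminus E}P_\tau1_E.\tag{7}$$

**The limit $\tau\to0$.** By Fubini, the last integral equals
$$\iint\Gamma(\tau,X,V)\,\big|\{\zeta\in E:\ \zeta\circ(\tau,X,V)\notin E\}\big|\,dX\,dV .$$
The map $\zeta\mapsto\zeta\circ(\tau,X,V)$ is the time-$\tau$ flow of $D$ followed by translation by $(0,X,V)$. Both maps preserve volume, and $|u|\le1$ on $E$. The standard $L^1$ translation estimate for BV functions therefore bounds the measure in the integrand by $2\operatorname{Per}(E)(\tau+|X|+|V|)$.

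So the integral is $O(\tau^{1/2})$, and the right side of (7) is $O(\tau^{1/6})$. The left side does not depend on $\tau$. Hence $\omega\le M-c\kappa$ in $Q_1$. The perimeter does not enter this conclusion.

If instead $E=B\cap\{\omega>k\}$ has measure at least $|B|/2$, take $\lambda=0.9m^2$ and $b=m-\kappa(c-\Psi)$. The same computation, with $m$ in place of $M$, gives $\mathcal Lb\le\kappa\tau^{-1/3}P_\tau1_E$. The second half of Lemma 1 then gives $\omega\ge m+c\kappa$ in $Q_1$.

In both cases the lemma holds with $\vartheta=1-c/(200\Lambda^2)$. ∎

Apply Lemma 2 to $\omega(z_0\circ\delta_rz)$. For all small $r$, locally uniformly in $z_0$,
$$\operatorname{osc}_{z_0\circ Q_r}\omega\le\vartheta\operatorname{osc}_{z_0\circ Q_{Rr}}\omega .$$
Thus the oscillation decays like a power of $r$. The set $z_0\circ Q_r$ contains a Euclidean ball about $z_0$ of radius comparable to $r^3$. So every local solution belongs to the ordinary Hölder class $C^\gamma_{\rm loc}$, for some $\gamma=\gamma(\Lambda)\in(0,1)$.

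## 3. Smoothness: proof of (iii)

Say that $g$ *has order* $\beta>0$ if $g=p+O([z]^\beta)$ near $0$ for some polynomial $p$. By Taylor's theorem, allowing any smooth $p$ gives the same notion. Fix $\chi\in C_c^\infty(Q_1)$ with $\chi=1$ on $Q_{1/2}$, and put
$$T_jg=\int_0^\infty P_s\partial_u^jg\,ds,\qquad j=0,1,2 .$$

**Lemma 3.** *If $g\in C_c^\gamma(Q_1)$ has order $\beta$, then $T_jg$ has every order less than $\beta+2-j$. The new expansion is controlled by the exponents, the bounds for $\lambda^{\pm1}$ and $\|g\|_{C^\gamma}$, and the constants in the expansion of $g$.*

*Proof.* We use two facts about functions $e$ supported in $Q_1$. First,
$$\|T_je\|_\infty\le C_\alpha\|e\|_{C^\alpha}\qquad(0<\alpha<1).\tag{8}$$
To see this, move the derivatives in $P_s\partial_u^je$ onto the Gaussian, where each costs a factor $s^{-1/2}$. For $j\ge1$ the resulting kernel has mean zero. Subtracting $e(t-s,x-su,u)$ then gains a factor $s^{\alpha/2}$ for $s\le1$. Thus $|P_s\partial_u^je|\le C(1+s^{\alpha/2-1})\|e\|_{C^\alpha}$. Only $|t-s|\le1$ contributes, so (8) follows.

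Second, if $e$ vanishes in $Q_{1/4}$, then each derivative of $T_je$ is bounded in $Q_{1/8}$ by a constant times $\|e\|_\infty$. This holds because $\Gamma$ is smooth away from the origin.

Now let $g=p+O([z]^\beta)$ and $\psi(z)=\chi(z)-\chi(\delta_2z)$. With $r$ running over $1,\frac12,\frac14,\dots$, write
$$g=\chi p+(1-\chi)g+\sum_rg_r(\delta_{1/r}z),\qquad g_r(z)=\psi(z)\,(g-p)(\delta_rz).$$
The operator $T_j$ maps the first two terms to functions that are smooth near $0$.

The functions $g_r$ are supported in $Q_1\setminus Q_{1/4}$, are bounded in $C^\gamma$, and satisfy $|g_r|\le Cr^\beta$. By interpolation, $\|g_r\|_{C^\alpha}\le Cr^{\beta(1-\alpha/\gamma)}$. Choose $\alpha\in(0,\gamma)$, as small as we please, so that
$$\beta'=\beta(1-\alpha/\gamma)+2-j$$
is not an integer. Let $n=\lfloor\beta'\rfloor$.

Let $p_r$ be the Taylor polynomial of $r^{2-j}T_jg_r$ at $0$ of weighted degree at most $n$, where $t,x,u$ have weights $2,3,1$. By the two facts above, its coefficients are $O(r^{\beta'})$ and
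$$|r^{2-j}T_jg_r-p_r|(z)\le Cr^{\beta'}\min([z]^{n+1},[z]^n)\qquad\text{for all }z .$$
By scaling, $T_j$ maps $g_r(\delta_{1/r}z)$ to $r^{2-j}(T_jg_r)(\delta_{1/r}z)$. Since $n<\beta'$, the series $\sum_rp_r(\delta_{1/r}z)$ converges to a polynomial. The total error is at most
$$C\sum_{r\ge[z]}r^{\beta'-n-1}[z]^{n+1}+C\sum_{r<[z]}r^{\beta'-n}[z]^n\le C[z]^{\beta'}.\qquad∎$$

*Proof of (iii).* Let $f=1/\omega$. Move a point $z_0$ to the origin and dilate by a fixed factor, so that $f\in C^\gamma(\overline{Q_1})$. All constants below are locally uniform in $z_0$. Take
$$\lambda=\omega(0)^2,\qquad G(f)=-1/f-\lambda f,\qquad\text{so that }G'(f(0))=0 .$$
By (3), $\mathcal K(\chi f)=\partial_u^2g_2+\partial_ug_1+g_0$, where
$$g_2=\chi G(f),\qquad g_1=2\chi_u\omega-\chi Ff,\qquad g_0=f(D\chi+F\chi_u)-\chi_{uu}\omega .$$
So (4) gives $\chi f=T_2g_2+T_1g_1+T_0g_0$.

Suppose $f=p+O([z]^\beta)$; this holds for $\beta=\gamma$. Then $g_0$ and $g_1$ have order $\beta$. The function $g_2$ has order $\beta+\gamma$, because near $0$
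$$|G(f)-G(p)|\le C\big(|f-f(0)|+|p-f(0)|\big)|f-p|\le C[z]^{\beta+\gamma}.$$
By Lemma 3, $f$ has order $\beta+\gamma/2$. By induction it has every order.

Now undo the change of variables and use $[z]\le|z|^{1/3}$ for $|z|\le1$. For each $N$ we get, locally uniformly in $z_0$,
$$f(z)=p_{z_0}(z)+O(|z-z_0|^N),$$
where the polynomials $p_{z_0}$ have bounded degree and coefficients. For a standard mollifier $\varphi_\varepsilon$ and $i\le N$, it follows that
$$\nabla^i(\varphi_\varepsilon*f)(z_0)=(\varphi_\varepsilon*\nabla^ip_{z_0})(z_0)+O(\varepsilon^{N-i})=O(1).$$
Hence $f\in W^{N,\infty}_{\rm loc}$ for every $N$, and $w$ is smooth. ∎

## 4. Stability: proof of (ii)

For a function or measure $q$ on $(0,1)$, write $\|q\|=\int_0^1\theta|q|$. A prime denotes $\partial_y$. Call $w(y)$ a *profile* if $w\asymp1-y$ and $\|w''\|<\infty$. Every profile satisfies
$$|w'(0)|+\int_0^1(1-y)|w'|\le C(1+\|w''\|),\qquad \theta w'\to0\ \text{ as }y\to1.\tag{9}$$
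Indeed, the mean of $w'$ over $(0,\frac12)$ is bounded, which controls $w'(0)$. The rest follows from $|w'(y)|\le|w'(0)|+\int_0^y|w''|$, by Fubini and dominated convergence.

**Lemma 4.** *Let $w,\tilde w$ be profiles, and let $A\in C^1[0,1]$ with $A(1)=0$. Put $q=1/w-1/\tilde w$ and $j=(w-\tilde w)'+Aq$. Then*
$$-\int_0^1\theta\operatorname{sgn}(q)\,j'\le|j(0)|+C\|q\|,$$
*where $C$ depends only on $\|A'\|_\infty$ and the constants in $w,\tilde w\asymp1-y$.*

*Proof.* Put $d=\tilde w-w=w\tilde wq$ and $S(d)=\tanh(d/\varepsilon)$. By (9), $\|j'\|<\infty$, and we may integrate by parts:
$$-\int\theta S(d)j'=S(d(0))\,j(0)+\int\theta'S(d)\,j+\int\theta S'(d)\Big(-d'^2+\frac{A\,d\,d'}{w\tilde w}\Big).$$
The last integral is at most $C\int|d\,S'(d)|\,(1-y)|d'|$. This tends to $0$ with $\varepsilon$, by dominated convergence. The middle integral tends to
$$\int\theta'\big(-|d|'+A|q|\big)=-2|d(0)|+2\int|d|+\int\theta'A|q| .$$
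This is at most $C\|q\|$, because $|d|\le C\theta|q|$ and $|\theta'A|\le C\theta$. ∎

*Proof of (ii).* By (iii), both solutions are smooth in $Q$. They therefore lie in $W^{1,1}(Q)$ and are profiles for almost every $(t,x)$. The difference $q=\rho-\tilde\rho$ satisfies
$$q_t+y(Uq)_x+j_y=0,\qquad j|_{y=0}=v_0-\tilde v_0 .$$
Multiply by $\theta\operatorname{sgn}q$ and integrate in $y$. Lemma 4 gives
$$\partial_t\|q\|+\partial_x\|yUq\|\le|v_0-\tilde v_0|+C\|q\| .$$
Integrate over $(0,t)\times(0,1)$, discard the nonnegative outflow term at $x=1$, and apply Gronwall's inequality. Since $\theta|q|\asymp|w-\tilde w|$, this is the stated estimate. ∎

## 5. Existence: proof of (i)

Let $h=1/N$ be small and let $\mathcal G=\{h,2h,\dots,1\}^2$ be a grid in $(t,x)$. Its edge $\partial\mathcal G$ consists of the nodes $(0,x)$ and $(t,0)$ with $t,x\in\{h,\dots,1\}$.

At $(0,x)$, let $w$ be the average of $w_0$ over $(x-h,x)$. At $(t,0)$, let it be the average of $w_1$ over $(t-h,t)$. These averages are profiles. Let $v_0^h$ be the average of $v_0$ over the cell $(t-h,t)\times(x-h,x)$.

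With $\Delta_t,\Delta_x$ the backward difference quotients, we solve at each node of $\mathcal G$
$$\mathcal R[w]:=\Delta_t\rho+y\Delta_x(U\rho)+J'=0\quad(0\le y<1),\qquad J(0)=v_0^h.\tag{10}$$
Given $w$ at the two preceding nodes, this is a second-order ODE in $y$. Constants $C$ below do not depend on $h$.

**Step 1: solvability and pointwise bounds.** For $K$ large and $Kh\le1$, let
$$w^+=Ke^{Kt}(1-y),\qquad w^-=K^{-1}e^{-Kt}(1-y)(1+2y).$$
Denote the corresponding $\rho$ and $J$ by $\rho^\pm$ and $J^\pm$. Then $\Delta_t\rho^+\le-K\rho^+$ and $\Delta_t\rho^-\ge K\rho^-/2$. Since $|A|\le C(1-y)$, the other terms of $\mathcal R[w^\pm]$ are bounded by $C\rho^\pm$, with $C$ independent of $K$. So we can fix $K$ such that $w^-\le w\le w^+$ on $\partial\mathcal G$ and
$$\mathcal R[w^+]<0<\mathcal R[w^-],\qquad J^+(0)<v_0^h<J^-(0).\tag{11}$$
The last inequality holds because $(w^-)'(0)>0$ and $A|_{y=0}=F/U\ge0\ge v_0^h$. This is the only use of the signs of $F$ and $v_0$.

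Suppose $w^-\le w\le w^+$ at the two preceding nodes. Solve (10) as an initial value problem with $w(0)=a\in[w^-(0),w^+(0)]$. The equation is affine in $w'$, so the solution continues in $[0,1)$ as long as it stays between the barriers.

Every first contact with a barrier is a transversal outward crossing. At $y=0$ this follows from (11). At a tangential first contact with $w^+$ at some $y>0$, we would have
$$w''\le(w^+)'',\quad(A\rho)'=(A\rho^+)',\quad\Delta_t\rho\le\Delta_t\rho^+,\quad\Delta_x(U\rho)\le\Delta_x(U\rho^+).$$
This gives $0=\mathcal R[w]\le\mathcal R[w^+]<0$, a contradiction. The case of $w^-$ is symmetric.

Hence the values of $a$ whose solutions exit through $w^+$, and those whose solutions exit through $w^-$, form disjoint relatively open sets. Each contains an endpoint of the interval. By connectedness, some solution never exits.

By induction over the nodes, (10) has a solution on $\mathcal G$ with $w\asymp1-y$, uniformly in $h$. The equation gives $|J'|\le C/(h(1-y))$, so $J$ and $w'$ grow at most logarithmically as $y\to1$. In particular each $w$ is a profile.

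**Step 2: energy.** By concavity of the logarithm,
$$w\Delta_t\rho\le\Delta_t\log\rho,\qquad w\Delta_x(U\rho)\le U\Delta_x\log(U\rho).$$
Multiply (10) by $w$ and integrate in $y$. Since $wJ\to0$ as $y\to1$, and $A\rho$ and $w(0)v_0^h$ are bounded,
$$\frac12\int_0^1w'^2\le C+\int_0^1\big(\Delta_t\log\rho+yU\Delta_x\log(U\rho)\big).$$
Sum by parts and use $\int_0^1|\log\rho|\le C$. This gives
$$h^2\sum_{\mathcal G}\int_0^1w'^2\le C.\tag{12}$$

**Step 3: variation in $t$ and $x$.** Extend $U$ smoothly, and set
$$w(0,0)=1-y,\qquad w(-h,x)=w(0,x),\qquad w(t,-h)=w(t,0).$$
Then $\mathcal R=\mathcal R[w]$ is also defined on $\partial\mathcal G$, where it need not vanish. By (H2), (H3) and (9),
$$h\sum_{\partial\mathcal G}\Big(\|\Delta_t\rho\|+\|\Delta_x\rho\|+\|\mathcal R\|+|J(0)|+\int_0^1(1-y)|w'|\Big)\le C.\tag{13}$$

Let $\Delta$ be $\Delta_t$ or $\Delta_x$, and let a tilde denote the value at the corresponding preceding node. Put $q=\Delta\rho$ and $j=(\Delta w)'+Aq$, so that $\Delta J=j+\tilde\rho\,\Delta A$. Applying $\Delta$ to the definition of $\mathcal R$ gives, on $\mathcal G$,
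$$\Delta_tq+y\Delta_x(Uq)+j'=\Delta\mathcal R-y\Delta_x(\tilde\rho\,\Delta U)-(\tilde\rho\,\Delta A)' .$$
Multiply by $\theta\operatorname{sgn}q$ and integrate in $y$. We have
$$\operatorname{sgn}(q)\Delta_tq\ge\Delta_t|q|,\qquad \operatorname{sgn}(q)\Delta_x(Uq)\ge\Delta_x|Uq|,\qquad |\Delta A|\le C(1-y).$$
So Lemma 4, divided by $h$, yields
$$\Delta_t\|q\|+\Delta_x\|yUq\|\le C\big(\|q\|+\|\Delta_x\tilde\rho\|+Z\big),\tag{14}$$
where
$$Z=1+\|\Delta\mathcal R\|+|\Delta J(0)|+\int_0^1(1-y)|\tilde w'| .$$
On $\mathcal G$ we have $\mathcal R=0$ and $J(0)=v_0^h$. Therefore (12), (13) and $v_0\in BV\cap L^\infty$ give $h^2\sum_{\mathcal G}Z\le C$.

Let $W(t)=h\sum_{x>0}(\|\Delta_t\rho\|+\|\Delta_x\rho\|)$. Sum (14) over $x$ and over both choices of $\Delta$. Discard the outflow term and bound the inflow term by (13). We get
$$\Delta_tW(t)\le CW(t)+CW(t-h)+e(t),\qquad e\ge0,\qquad W(0)+h\sum_te(t)\le C .$$
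The discrete Gronwall inequality gives $W\le C$. Since $\theta|\Delta\rho|\asymp|\Delta w|$, we conclude with the help of (10) and (12) that
$$h^2\sum_{\mathcal G}\int_0^1\big(|\Delta_tw|+|\Delta_xw|+w'^2+\theta|w''|\big)\le C.\tag{15}$$

**Step 4: the limit.** Extend the grid solution to a function $w^h$ on $Q$ that is constant in $(t,x)$ on each cell. By (15), $w^h$ is bounded in $BV(Q)$. Along a subsequence, $w^h\to w$ almost everywhere and $w^h_y\rightharpoonup w_y$ in $L^2$. By Step 1 and (15), the limit belongs to $BV(Q)$ and satisfies (a).

Multiply (10) by $h^2\psi$, with $\psi\in C_c^\infty([0,1)^3)$. Integrate by parts in $y$, sum by parts in $t$ and $x$, and let $h\to0$:
$$\int_Q(\rho\psi_t+yU\rho\psi_x+J\psi_y)+\int_{\{t=0\}}\frac{\psi}{w_0}+\int_{\{x=0\}}\frac{yU\psi}{w_1}+\int_{\{y=0\}}v_0\psi=0 .$$
This gives (c). Away from $y=1$, the derivatives $\rho_t$, $\rho_x$ and $J_y$ are finite measures, so we can integrate by parts back. Since $yU>0$ for $y>0$, this identifies the traces on $t=0$, $x=0$ and $y=0$ as those in (2). The trace on $y=1$ vanishes because $w\asymp1-y$. Thus (b) holds, and the theorem is proved. ∎

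The constant $K$ of Step 1 depends on $w_0,w_1,v_0$ only through (H2) and $\|v_0\|_\infty$. Hence so does the stability constant in (ii). By uniqueness, the solutions for different $T$ agree, and they define a global solution whenever (H1)–(H3) hold for every $T$.
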